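# A short proof of the ergodic stochastic maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orrieri, Tessitore and Veverka proved a maximum principle for long-run average control of dissipative diffusions, together with well-posedness of its infinite-horizon adjoint equation. We give a short proof of both results. One energy inequality constructs the adjoint process. One exact formula for the cost increment then reduces the maximum principle to Taylor's formula for the coefficients. No linearized state equation is used. We also give the sharp form of the accompanying sufficient condition.

## 1. The theorem

Let $W$ be a $d$-dimensional Brownian motion with its augmented natural filtration, and let $U\subset\mathbb R^l$ be nonempty, closed and convex. Consider

$$
dX_t=b(X_t,u_t)\,dt+\sigma(X_t,u_t)\,dW_t,\qquad X_0=x_0\in\mathbb R^n, \tag{1}
$$

with costs

$$
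J_T(u)=\frac1T\,\mathbb E\int_0^T f(X_t,u_t)\,dt,\qquad
J^{\inf}=\liminf_{T\to\infty}J_T,\qquad J^{\sup}=\limsup_{T\to\infty}J_T .
$$

Write $z=(x,u)$ and $F=(b,\sigma,f)$. The norm $|\cdot|$ is Euclidean or Hilbert–Schmidt, and $\|\cdot\|_s$ is the norm of $L^s(\Omega)$. Fix constants

$$
c,L>0,\qquad \gamma\ge0,\qquad r>2\gamma+2,\qquad k>(r-1)/2 .
$$

We make two assumptions.

**(A1)** $F$ is $C^1$ on $\mathbb R^n\times U$, and

$$
|D_ub|+|D_u\sigma|\le L,\qquad |D_xb|\le L(1+|x|)^\gamma,\qquad |Df|\le L(1+|z|)^\gamma .
$$

**(A2)** For all $z\in\mathbb R^n\times U$ and $y\in\mathbb R^n$,

$$
\langle D_xb(z)y,y\rangle+k|D_x\sigma(z)y|^2\le-c|y|^2 .
$$

A control is *admissible* if it is progressive, $U$-valued and satisfies $\sup_t\|u_t\|_r<\infty$. Fix an admissible $\bar u$ with state $\bar X$, and put $\bar Z=(\bar X,\bar u)$. The Hamiltonian and the adjoint equation are

$$
H(z,p,q)=\langle b(z),p\rangle+\langle\sigma(z),q\rangle+f(z),
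$$

$$
dp_t=-D_xH(\bar Z_t,p_t,q_t)\,dt+q_t\,dW_t,\qquad t\ge0. \tag{2}
$$

A *solution* of such a backward equation is a progressive pair $(p,q)$ with values in $\mathbb R^n\times\mathbb R^{n\times d}$ that satisfies it, has $p$ continuous, and obeys

$$
\sup_t\|p_t\|_2<\infty,\qquad \mathbb E\int_0^T|q_t|^2dt<\infty\quad\text{for all }T.
$$

**Theorem 1.** *Assume (A1) and (A2).*

*(a) For every admissible $\bar u$, equation (2) has a unique solution $(p,q)$.*

*(b) If $\bar u$ minimizes $J^{\inf}$ or $J^{\sup}$, then every admissible $u$ satisfies $\limsup_{T\to\infty}G_T(u)\ge0$, where*

$$
G_T(u)=\frac1T\,\mathbb E\int_0^T\langle D_uH(\bar Z_t,p_t,q_t),u_t-\bar u_t\rangle\,dt .
$$

This contains Theorems 3 and 5 of Orrieri, Tessitore and Veverka [1]. All references to [1] concern its arXiv version of October 2016. Their Hypothesis 1 gives (A1) and (A2) with $\gamma=\max(2m,1)$ and with $r$ equal to their moment exponent. Our condition $r>2\gamma+2$ is then exactly their condition $r>\max(4m+2,4)$. We do not need their assumptions that $b,\sigma$ are $C^2$ and that $f$ is bounded below.

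Two points concern the reading of [1].

* There $f$ is called "differentiable". This must mean continuously differentiable: the proof of Lemma 3 of [1] uses continuity of $Df$, and (b) is false without it (Example 1 below).
* The differential and integral forms of the adjoint equation in [1] give $D_xf$ opposite signs. We follow the integral form, which defines solutions there. Our proof of (a) covers either sign.

### Previous work and what is new

Kushner [2] gave optimality conditions for ergodic control with Markov feedbacks. Cohen and Fedyashov [3] proposed the adjoint equation (2), gave a sufficient condition for optimality, and studied (2) by a Girsanov argument when $D_xf$ is bounded. The only earlier proof I know in the present setting is that of [1]. The two proofs compare as follows.

| Step | Proof in [1] | Proof here |
|---|---|---|
| State bounds | Two moment computations | The same computation, done once |
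| Adjoint equation | Finite-horizon solvability with unbounded coefficients and a duality lemma, both quoted from [4]; auxiliary forward equations; Riesz representation; consistency and gluing | One energy inequality and a Cauchy sequence |
| Variational inequality | First variation equation and its moments; differentiability of the state, uniformly in time; expansion of the cost; duality | Itô's product rule and one Taylor estimate |

What is new is this shorter route, together with the sharp characterization of optimal controls in Section 3. The tools are classical. Weighted energy estimates and truncation for backward equations appear in Darling and Pardoux [5]. Orrieri and Veverka [4] observe, for discounted problems, that the adjoint inherits dissipativity from the state. Exact increment formulas go back to Rozonoer [6], and are the usual tool for *sufficiency*, as in [1, 3]. We use one for necessity. This is possible because the energy inequality bounds $q$, as well as $p$, uniformly in time.

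Beyond basic stochastic calculus, including local solvability of locally Lipschitz SDEs, we use only the following result.

**Pardoux–Peng theorem [7].** *Let $h(t,\omega,p,q)$ be progressive and uniformly Lipschitz in $(p,q)$, with $h(\cdot,0,0)\in L^2([0,N]\times\Omega)$. Then $dp=-h(t,p,q)\,dt+q\,dW$, $p_N=0$, has a progressive solution on $[0,N]$ with $p$ continuous and $\mathbb E\sup_{t\le N}|p_t|^2+\mathbb E\int_0^N|q_t|^2dt<\infty$.*

## 2. Proof of Theorem 1

The letter $K$ denotes constants independent of time and of the parameters $N,\theta$ below. By (A2), $k|D_x\sigma\,y|^2\le|D_xb||y|^2$. With (A1), this gives

$$
|D_xb|+|D_x\sigma|\le K(1+|x|)^\gamma,\quad
|DF|\le K(1+|z|)^\gamma,\quad |F|\le K(1+|z|)^{\gamma+1}. \tag{3}
$$

### 2.1. The state

**Lemma 1.** *For admissible $u$, equation (1) has a unique solution, and*

$$
\mathbb E|X_t|^r\le|x_0|^r+K\bigl(1+\sup_v\mathbb E|u_v|^r\bigr).
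$$

*If $X,X'$ solve the state equation on $[s,\infty)$ with admissible controls $u,u'$, then for $t\ge s$,*

$$
\mathbb E|X_t-X'_t|^r\le e^{-c(t-s)}\,\mathbb E|X_s-X'_s|^r+K\sup_v\mathbb E|u_v-u'_v|^r .
$$

*Here $K$ does not depend on the controls.*

*Proof.* Put $y=x-x'$. Integrating (A2) along a segment and using Jensen's inequality gives

$$
\langle y,b(x,u)-b(x',u)\rangle+k|\sigma(x,u)-\sigma(x',u)|^2\le-c|y|^2 .
$$

Since $k>(r-1)/2$, Young's inequality yields, for any vector $\beta$ and matrix $\Sigma$,

$$
\langle y,b(x,u)-\beta\rangle+\tfrac{r-1}2|\sigma(x,u)-\Sigma|^2\le-\tfrac c2|y|^2+Kg^2,
$$

where $g=|b(x',u)-\beta|+|\sigma(x',u)-\Sigma|$. We apply this to two processes $Y$.

* For $Y=X$, take $x'=0$ and $(\beta,\Sigma)=0$. Then $g\le K(1+|u|)$.
* For $Y=X-X'$, take $x'=X'$ and $(\beta,\Sigma)=(b,\sigma)(X',u')$. Then $g\le K|u-u'|$.

In both cases, Itô's formula and Young's inequality (with $r>2$) bound the drift of $|Y|^r$ by

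$$
r|Y|^{r-2}\bigl(-\tfrac c2|Y|^2+Kg^2\bigr)\le-c|Y|^r+Kg^r .
$$

By localization and Fatou's lemma, for stopping times $s\le\tau\le t$,

$$
\mathbb E\,e^{c\tau}|Y_\tau|^r\le e^{cs}\,\mathbb E|Y_s|^r+K\int_s^te^{cv}\,\mathbb Eg_v^r\,dv .
$$

By (3), $b$ and $\sigma$ are locally Lipschitz in $x$, uniformly in $u$. So (1) has a unique solution up to explosion. The last bound, with $Y=X$ stopped on leaving large balls, excludes explosion. Taking $\tau=t$ gives both estimates. ∎

### 2.2. The adjoint

Put $A_t=D_xb(\bar Z_t)$ and $C_t=D_x\sigma(\bar Z_t)$, the latter a linear map $\mathbb R^n\to\mathbb R^{n\times d}$. For any progressive $\psi$ with $\sup_t\|\psi_t\|_2<\infty$, consider

$$
dp_t=-(A_t^*p_t+C_t^*q_t+\psi_t)\,dt+q_t\,dW_t. \tag{4}
$$

Equation (2) is the case $\psi=D_xf(\bar Z)$, which is allowed by (3) and Lemma 1. Set $\delta=1-\frac1{2k}\in(0,1)$.

**Lemma 2.** *Every solution of (4) satisfies, for every bounded stopping time $\tau$,*

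$$
\mathbb E\,e^{-c\tau}|p_\tau|^2+\delta\,\mathbb E\int_\tau^\infty e^{-cs}|q_s|^2ds
\le\frac1c\,\mathbb E\int_\tau^\infty e^{-cs}|\psi_s|^2ds. \tag{5}
$$

*In particular, for all $t\ge0$,*

$$
\mathbb E|p_t|^2+\mathbb E\int_t^{t+1}|q_s|^2ds\le K\sup_s\mathbb E|\psi_s|^2. \tag{6}
$$

*Proof.* By (A2) and completion of two squares, the drift of $|p|^2$ satisfies

$$
\begin{aligned}
&-2\langle Ap,p\rangle-2\langle Cp,q\rangle-2\langle p,\psi\rangle+|q|^2\\
&\qquad\ge\bigl(2c|p|^2-2\langle p,\psi\rangle\bigr)+\bigl(2k|Cp|^2-2\langle Cp,q\rangle+|q|^2\bigr)\\
&\qquad\ge c|p|^2-|\psi|^2/c+\delta|q|^2 .
\end{aligned}
$$

Thus $V_t=e^{-ct}|p_t|^2$ has drift at least $e^{-ct}(\delta|q_t|^2-|\psi_t|^2/c)$. Also, $d\langle V\rangle_t\le4V_te^{-ct}|q_t|^2dt$.

To take expectations, apply Itô's formula to $\varphi_\varepsilon(V)$, where $\varphi_\varepsilon(v)=\varepsilon^{-1}\log(1+\varepsilon v)\le v$. The stochastic integral is a martingale because $4v\varphi_\varepsilon'(v)^2\le1/\varepsilon$. For a constant $T\ge\tau$ we obtain

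$$
\mathbb E\varphi_\varepsilon(V_\tau)
+\mathbb E\int_\tau^T\Bigl[\frac{\delta}{1+\varepsilon V_s}-\frac{2\varepsilon V_s}{(1+\varepsilon V_s)^2}\Bigr]e^{-cs}|q_s|^2ds
\le\mathbb EV_T+\frac1c\,\mathbb E\int_\tau^Te^{-cs}|\psi_s|^2ds .
$$

The bracket lies in $[-1,1]$ and tends to $\delta$ as $\varepsilon\to0$. Let $\varepsilon\to0$, using Fatou's lemma and dominated convergence. Then let $T\to\infty$, using $\mathbb EV_T\to0$. This proves (5), and $\tau=t$ gives (6). ∎

**Proof of Theorem 1(a).** We show that (4) has a unique solution. The difference of two solutions solves (4) with $\psi=0$, so it vanishes by (5).

For existence, let $\tau_N=N\wedge\inf\{t:|\bar X_t|\ge N\}$. Then $\tau_N\uparrow\infty$, and by (3), $A$ and $C$ are bounded before $\tau_N$. The Pardoux–Peng theorem therefore applies on $[0,N]$ to

$$
h(t,p,q)=\mathbf 1_{\{t<\tau_N\}}(A_t^*p+C_t^*q+\psi_t).
$$

Its solution $(p^N,q^N)$ vanishes after $\tau_N$, since from then on $p^N$ is a square-integrable martingale with terminal value $0$. Extended by zero, it thus solves (4) with the *original* coefficients $A,C$ and the forcing $\psi\mathbf 1_{[0,\tau_N)}$.

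For $M\ge N$, apply (5) to the difference of two such solutions:

$$
e^{-ct}\,\mathbb E|p^M_t-p^N_t|^2+\delta\,\mathbb E\int_t^\infty e^{-cs}|q^M_s-q^N_s|^2ds
\le\frac1c\,\mathbb E\int_{\tau_N}^\infty e^{-cs}|\psi_s|^2ds .
$$

The right side tends to $0$ as $N\to\infty$. Hence $p_0^N$ converges, and $(p^N,q^N)$ converges to a progressive pair $(p,q)$ in $L^2([0,T]\times\Omega)$ for each $T$. Since $A,C$ are pathwise bounded on $[0,T]$, the right side of

$$
p^N_t=p^N_0-\int_0^t\bigl(A_s^*p_s^N+C_s^*q_s^N+\psi_s\mathbf 1_{\{s<\tau_N\}}\bigr)ds+\int_0^tq_s^N\,dW_s
$$

converges in probability, uniformly on $[0,T]$. Its limit is a continuous version of $p$, and (4) holds. Finally, (6) for $p^N$ and Fatou's lemma give $\sup_t\|p_t\|_2<\infty$. ∎

### 2.3. The cost increment

Let $(p,q)$ solve (2), and put $\pi_t=(p_t,q_t,1)$, so that $H(z,p_t,q_t)=\langle\pi_t,F(z)\rangle$. By (6),

$$
\frac1T\,\mathbb E\int_0^T|\pi_t|^2dt\le K\qquad(T\ge1). \tag{7}
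$$

For an admissible $u$ with state $X$, write

$$
Z=(X,u),\qquad \Delta=X-\bar X,\qquad R=F(Z)-F(\bar Z)-DF(\bar Z)(Z-\bar Z).
$$

**Lemma 3.** *For all $T>0$,*

$$
J_T(u)-J_T(\bar u)=G_T(u)+\frac1T\,\mathbb E\int_0^T\langle\pi_t,R_t\rangle\,dt-\frac1T\,\mathbb E\langle p_T,\Delta_T\rangle. \tag{8}
$$

*Proof.* By Itô's product rule, the drift $a$ of $\langle p,\Delta\rangle$ satisfies

$$
\begin{aligned}
a+f(Z)-f(\bar Z)&=\langle\pi,F(Z)-F(\bar Z)-D_xF(\bar Z)\Delta\rangle\\
&=\langle D_uH(\bar Z,p,q),u-\bar u\rangle+\langle\pi,R\rangle .
\end{aligned}
$$

Since $\Delta_0=0$, it remains to justify taking expectations.

By (3), Lemma 1 and $r>2\gamma+2$, the processes $F(Z)$, $F(\bar Z)$ and $|DF(\bar Z)||Z-\bar Z|$ are bounded in $L^2(\Omega)$. So all terms above are integrable on $[0,T]\times\Omega$. Also, $\Delta^\sharp=\sup_{t\le T}|\Delta_t|$ belongs to $L^2$, by (1) and Doob's inequality.

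For stopping times $\tau\le T$ and events $B$, inequality (5) gives

$$
\mathbb E\bigl[\mathbf 1_B|\langle p_\tau,\Delta_\tau\rangle|\bigr]\le Ke^{cT/2}\|\mathbf 1_B\Delta^\sharp\|_2 .
$$

The variables $\langle p_\tau,\Delta_\tau\rangle$ are therefore uniformly integrable. Hence the local martingale part of $\langle p,\Delta\rangle$ is a martingale on $[0,T]$. ∎

**Proof of Theorem 1(b).** Fix an admissible $u$. For $\theta\in(0,1]$, the control $u^\theta=\bar u+\theta(u-\bar u)$ is admissible. Denote its associated processes by $Z^\theta,\Delta^\theta,R^\theta$, and put

$$
\zeta=(Z^\theta-\bar Z)/\theta,\qquad S=1+|\bar Z|+|\zeta|.
$$

Lemma 1 gives $\sup_{t,\theta}\mathbb ES_t^r<\infty$. Taylor's formula gives

$$
R^\theta/\theta=\int_0^1\bigl[DF(\bar Z+\lambda\theta\zeta)-DF(\bar Z)\bigr]\zeta\,d\lambda .
$$

By (3), the norm of this expression is at most $KS^{\gamma+1}$. On $\{S\le N\}$ it is at most $N\omega_N(\theta N)$, where $\omega_N$ is the modulus of continuity of $DF$ on the compact set $\{z\in\mathbb R^n\times U:|z|\le N\}$. Hence $\eta(\theta):=\sup_t\|R_t^\theta/\theta\|_2$ satisfies

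$$
\eta(\theta)^2\le N^2\omega_N(\theta N)^2+KN^{2\gamma+2-r}.
$$

Letting $\theta\to0$ and then $N\to\infty$ shows that $\eta(\theta)\to0$.

Apply (8) to $u^\theta$. We have $G_T(u^\theta)=\theta G_T(u)$ and $|\mathbb E\langle p_T,\Delta^\theta_T\rangle|\le K\theta$. By Cauchy–Schwarz and (7),

$$
\Bigl|\frac{J_T(u^\theta)-J_T(\bar u)}\theta-G_T(u)\Bigr|\le K\Bigl(\eta(\theta)+\frac1T\Bigr)\qquad(T\ge1). \tag{9}
$$

Suppose that $\limsup_TG_T(u)<0$. By (9), there are $\theta,\kappa>0$ with $J_T(u^\theta)\le J_T(\bar u)-\kappa$ for all large $T$. Both ergodic costs are finite, by (3) and Lemma 1. So $u^\theta$ strictly improves both, and $\bar u$ minimizes neither. ∎

This completes the proof of Theorem 1.

## 3. Complements

Nothing in this section is needed for Theorem 1.

### 3.1. The truncated principle

Remark 4 of [1] states (b) with $(p,q)$ replaced in $G_T$ by the solution $(p^T,q^T)$ of the adjoint equation on $[0,T]$ with $p^T_T=0$.

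With $\psi=D_xf(\bar Z)$, this pair is the solution of (4) with forcing $\psi\mathbf 1_{[0,T]}$, which vanishes after $T$ by (5). Applying (5) to $(p-p^T,q-q^T)$ gives

$$
\mathbb E|p_t-p_t^T|^2+\mathbb E\int_t^{t+1}|q_s-q_s^T|^2ds\le Ke^{-c(T-t)}\qquad(t\le T).
$$

So the difference is bounded in $L^2([0,T]\times\Omega)$, uniformly in $T$. Since $D_ub$ and $D_u\sigma$ are bounded, the replacement changes $G_T(u)$ by $O(T^{-1/2})$. The two principles are therefore equivalent.

### 3.2. Sufficiency

Theorem 6 of [1] asserts that, for convex $H$, the condition in Theorem 1(b) implies optimality for both costs. This is true for $J^{\inf}$ but false for $J^{\sup}$ (Example 2 below). The sharp statement is the following.

**Theorem 2.** *Assume (A1) and (A2). Then*

$$
\begin{aligned}
\bar u\text{ minimizes }J^{\inf}&\ \Longrightarrow\ \limsup_{T\to\infty}G_T(u)\ge0\text{ for all admissible }u,\\
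\bar u\text{ minimizes }J^{\sup}&\ \Longrightarrow\ \liminf_{T\to\infty}G_T(u)\ge0\text{ for all admissible }u.
\end{aligned}
$$

*If $z\mapsto H(z,p_t,q_t)$ is convex $dt\otimes d\mathbb P$-almost everywhere, both implications are equivalences.*

*Proof.* We first show, by the familiar device of repeating a control periodically, that

$$
\inf_uJ^{\inf}(u)=\inf_uJ^{\sup}(u). \tag{10}
$$

Fix an admissible $u$ with state $X$. After a change on a $dt\otimes d\mathbb P$-null set that preserves admissibility, write $u_t=\phi(t,W)$ with $\phi$ nonanticipative. For $T>0$, define

$$
\tilde u_t=\phi(t-jT,\,W_{jT+\cdot}-W_{jT}),\qquad jT\le t<(j+1)T,\quad j=0,1,\dots
$$

This control has the same moment bound as $u$. Let $\tilde X$ be its state. Let $X^j$ solve the state equation with control $\tilde u$, started from $x_0$ at time $jT$. On the $j$-th block, $(X^j,\tilde u)$ has the law of $(X,u)$ on $[0,T)$.

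Lemma 1, (3) and Hölder's inequality give

$$
\mathbb E|f(\tilde X_t,\tilde u_t)-f(X^j_t,\tilde u_t)|\le K\|\tilde X_t-X^j_t\|_r\le Ke^{-c(t-jT)/r}\qquad(t\ge jT),
$$

with $K$ independent of $j$ and $T$. Each block therefore costs at most $TJ_T(u)+K$, and so $J^{\sup}(\tilde u)\le J_T(u)+K/T$. Taking the lower limit in $T$ gives $\inf J^{\sup}\le J^{\inf}(u)$. Since $J^{\inf}\le J^{\sup}$, (10) follows.

The first implication is part of Theorem 1. If $\bar u$ minimizes $J^{\sup}$, then (10) gives

$$
\liminf_T\bigl(J_T(u^\theta)-J_T(\bar u)\bigr)\ge J^{\inf}(u^\theta)-J^{\sup}(\bar u)\ge0 .
$$

The second implication follows from (9) on letting $\theta\to0$.

Now suppose that $H$ is convex. Then $\langle\pi,R\rangle\ge0$, so (8) gives

$$
J_T(u)-J_T(\bar u)\ge G_T(u)-K/T .
$$

If $\liminf_TG_T(u)\ge0$ for all $u$, then $J^{\sup}(u)\ge J^{\sup}(\bar u)$ for all $u$. If $\limsup_TG_T(u)\ge0$ for all $u$, then $J^{\sup}(u)\ge J^{\inf}(\bar u)$ for all $u$, and $\bar u$ minimizes $J^{\inf}$ by (10). ∎

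### 3.3. Two examples

In both examples $n=d=l=1$, $b=-x$, $\sigma=0$, and $f$ depends only on $u$. Then $(p,q)=0$ and $D_uH=f'$.

**Example 1 (differentiability of $f$ is not enough).** Take $U=[-1,1]$, $f(0)=0$, and $f(u)=u^2(2+\sin(1/u))$ for $u\ne0$. This function is nonnegative and differentiable, with bounded derivative. The control $\bar u_t=1/(2\pi(\lfloor t\rfloor+1))$ has average cost $0$, so it is optimal for both costs. But $f'(\bar u_t)=4\bar u_t-1\to-1$. Hence $G_T(u)\to-1$ for $u\equiv1$.

**Example 2 (the upper-limit condition is not sufficient for $J^{\sup}$).** Take $U=[0,1]$ and $f(u)=u$, so that $H$ is convex. Let $\bar u$ be the indicator of $\bigcup_{j\ge1}[(2j)!,(2j+1)!)$. Then $J^{\inf}(\bar u)=0$ and $J^{\sup}(\bar u)=1$. Every admissible $u$ satisfies $G_T(u)\ge-J_T(\bar u)$, so $\limsup_TG_T(u)\ge0$. Yet $u\equiv0$ has $J^{\sup}(u)=0<J^{\sup}(\bar u)$.
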